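\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The deterministic mutation hypothesis]{An exact criterion for Kondrashov's\\ deterministic mutation hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The deterministic mutation hypothesis asserts that sex repays its twofold cost if deleterious mutations are frequent enough and interact synergistically. We decide when this is true in an infinite diploid population with an arbitrary genetic map, unequal mutational effects and a log-concave fitness function~$w$. Provided that non-recombinant gametes can occur, the advantage of sex converges to $\sup w(s)w(t)/w(s+t)$ as the mutation rate grows, whatever the map. For unlinked mutations of equal effect we also prove that synergy gives sex an advantage at every mutation rate.
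\end{abstract}

\maketitle

\section{Introduction and statement of the results}

In~\cite{KM66} Kimura and Maruyama compare the burden that recurrent deleterious mutation places on sexual and asexual populations. If each offspring acquires a Poisson number of new mutations with mean~$U$, the mean fitness of an \emph{asexual} population settles at~$e^{-U}$, however the mutations interact. Their calculations for a quadratic fitness function indicate that a \emph{sexual} population does better under \emph{synergistic epistasis}, that is, when each further mutation does more harm than the last. On this observation Kondrashov~\cite{K82,K88} built one of the main theories for the prevalence of sex, the \emph{deterministic mutation hypothesis}. It states that, under synergistic epistasis and for large enough~$U$, the gain in mean fitness outweighs the twofold cost of producing males.

The support for this claim consists of numerical work for unlinked mutations of equal effect~\cite{K82}, a normal approximation that allows for linkage~\cite{C90}, and expansions around linkage equilibrium~\cite{B95}. Exact analyses exist for two selected loci~\cite{EF70,FCB80}, for additive fitness~\cite{LM15}, and in a limit of fast recombination in which genotypes are Poisson distributed~\cite{CE09,ESW13}. We are not aware of a proof of the hypothesis for general synergistic fitness functions, even for unlinked loci. Here we give a necessary and sufficient condition for it, valid under general linkage.
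\medskip

To set up the model, divide the mutations into $d$ classes. Class~$i$ receives a share $u_i>0$ of all new mutations, and each of its members has effect~$s_i>0$. We label the classes so that $s_1$ is the smallest effect. A haplotype is a vector $x\in\N_0^d$ of mutation counts, with total effect $S(x)=\sum_i s_ix_i$. An individual with haplotypes $x,x'$ survives with probability $w(S(x+x'))$.

Meiosis is governed by a random vector $\xi\in[0,1]^d$, whose law we call the \emph{map}. Given~$\xi$, each mutation of class~$i$ enters the gamete independently, with probability $\xi_i$ if it lies on~$x$ and with probability $1-\xi_i$ if it lies on~$x'$. There are two main examples.
\begin{itemize}
\item The classes sit in short chromosome segments, and $\xi\in\{0,1\}^d$ records which parental copy of each segment is transmitted. This allows any number of chromosomes and any law of crossovers.
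\item We have $\xi=(\frac12,\dots,\frac12)$. This is \emph{free recombination}, as in~\cite{K82}.
\end{itemize}
The probability of a non-recombinant gamete is denoted by
$$r=\P\big(\xi=(0,\dots,0)\big)+\P\big(\xi=(1,\dots,1)\big).$$
It is positive, for instance, for finitely many independently assorting chromosomes with Poisson crossovers.

Let $g_n$ be the law of the gametes that form generation~$n$, starting from the mutation-free state $g_0=\delta_0$. Adding independent Poisson variables with means $V_i=Uu_i/2$ to the coordinates gives a law~$b_n$. After random union and selection, the mean fitness and the law of the adults are
$$\bar w_n=\sum_{x,x'}b_n(x)b_n(x')\,w(S(x+x')),\qquad
p_n(x,x')=\frac{b_n(x)b_n(x')\,w(S(x+x'))}{\bar w_n}.$$
Finally, $g_{n+1}$ is the law of a gamete of an adult drawn from~$p_n$. With $W_n=\bar w_0\cdots\bar w_{n-1}$, the long-term \emph{advantage of sex} is measured by
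$$a_-(U)=e^U\liminf_{n\to\infty}W_n^{1/n}\quad\mbox{and}\quad a_+(U)=e^U\limsup_{n\to\infty}W_n^{1/n}.$$
A competing asexual clone with doubled fecundity is eliminated if $a_-(U)>2$ and takes over if $a_+(U)<2$.
\medskip

Our standing assumption is that $w\colon[0,\infty)\to[0,1]$ is nonincreasing and \emph{log-concave}, with $w(0)=1$, $w(s_1)>0$ and $w(t)\to0$ as $t\to\infty$. Log-concavity expresses synergy: with the convention $0/0=0$, the ratio $w(t+s)/w(t)$ is nonincreasing in~$t$. The total amount of synergy is
$$A=\sup\Big\{\frac{w(s)\,w(t)}{w(s+t)}\colon w(s)>0,\ w(t)>0\Big\}\in[1,\infty].$$
We call the synergy \emph{strong} if $w$ vanishes somewhere, or if
\begin{equation}\label{strong}
\lim_{t\to\infty}\frac1t\log\frac{w(t)^2}{w(2t)}=\infty.
\end{equation}
This covers threshold selection, as in~\cite{K82}, and the function $w(t)=e^{-\alpha t-\beta t^2}$ with $\beta>0$ used in~\cite{C90}.

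\begin{theorem}\label{main}
For every map and every $U>0$ we have $a_+(U)\le A$. For every map with $r>0$,
\begin{equation}\label{limit}
\lim_{U\to\infty}a_-(U)=A.
\end{equation}
If $A<\infty$, or if the synergy is strong, then \eqref{limit} holds uniformly over all maps, including those with $r=0$.
\end{theorem}

Hence, for any map with $r>0$, we have $a_-(U)>2$ for all large~$U$ \emph{if and only if $A>2$}. Neither the map nor the distribution of effects enters this criterion. Synergy alone does not suffice. For example, $w(t)=\min\{1,\theta^{t-1}\}$ has $A=1/\theta$, so for $\frac12<\theta<1$ the clone wins at every mutation rate.

Our second result concerns a fixed mutation rate. Let $M(U)=e^{-U}\sum_{k\ge0}w(k)U^k/k!$.

\begin{theorem}\label{second}
Suppose that $s_i=1$ for all~$i$, and let $U>0$. Under free recombination,
\begin{equation}\label{explicit}
a_-(U)\ge\frac{M(U/2)^2}{M(U)}.
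\end{equation}
For an arbitrary map, \eqref{explicit} holds with the right hand side multiplied by~$r^2$.
\end{theorem}

As $w(j)w(k)\ge w(j+k)$, the right hand side of~\eqref{explicit} is strictly larger than one unless $(w(k))_{k\ge0}$ is a geometric sequence. This proves, for unlinked mutations and every synergistic fitness function, the reduction of the load that Kimura and Maruyama predicted.

\section{Proof of Theorem~\ref{main}}

For vectors $0\le\lambda\le\Lambda$, let $\cP(\lambda,\Lambda)$ be the set of laws $f$ on $\N_0^d$ with
\begin{equation}\label{class}
\lambda_i f(x)\le(x_i+1)f(x+e_i)\le\Lambda_i f(x)\qquad\mbox{for all $x$ and $i$,}
\end{equation}
where $e_i$ is the $i$th unit vector. Such bounds on the conditional intensity are a standard way of comparing a point process with a Poisson process, see~\cite{GK97}. Uniform bounds on logarithmic derivatives play a similar part for the infinitesimal model in~\cite{CPS23}. What matters here is that \eqref{class} is linear in~$f$, so it survives averaging over the map.

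If $F$ is the generating function of~$f$, then \eqref{class} says that $\partial_iF-\lambda_iF$ and $\Lambda_iF-\partial_iF$ have nonnegative coefficients. Integrating the resulting bounds on $\partial_i\log F$ gives
\begin{equation}\label{pgf}
\exp\Big(-\sum_i\Lambda_i(1-z_i)\Big)\le F(z)\le\exp\Big(-\sum_i\lambda_i(1-z_i)\Big)\qquad\mbox{for }z\in[0,1]^d.
\end{equation}
Moreover, summing \eqref{class} over the other coordinates shows that the law of $x_i$ has a nondecreasing density with respect to the Poisson law of mean~$\lambda_i>0$. It therefore dominates that law stochastically.

Let $P_n(y,h)$ be the joint law of the gamete $y$ of an adult $(x,x')$ drawn from~$p_n$ and of the untransmitted remainder $h=x+x'-y$. Put
$$R_i=R_i(y,h)=\frac{w(S(y+h)+s_i)}{w(S(y+h))}.$$
The following lemma carries \eqref{class} from one generation to the next. Products of vectors are taken coordinatewise.

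\begin{lemma}\label{step}
Suppose that $b_n\in\cP(\lambda,\Lambda)$. Then, for all $y,h$ and~$i$,
\begin{align}
\lambda_iR_i\,P_n(y,h)&\le(y_i+1)\,P_n(y+e_i,h)\le\Lambda_iR_i\,P_n(y,h),\label{ybound}\\
\lambda_iR_i\,P_n(y,h)&\le(h_i+1)\,P_n(y,h+e_i)\le\Lambda_iR_i\,P_n(y,h).\label{hbound}
\end{align}
If moreover $0\le\alpha_i\le\E[R_i\,|\,y]\le\beta_i$ for all $i$ and all $y$ with $g_{n+1}(y)>0$, then
$$g_{n+1}\in\cP(\alpha\lambda,\beta\Lambda)\quad\mbox{and}\quad b_{n+1}\in\cP(V+\alpha\lambda,V+\beta\Lambda).$$
\end{lemma}

\begin{proof}
Let $B_n$ be the generating function of~$b_n$. Survival depends only on $y+h$, so $P_n(y,h)=Q(y,h)\,w(S(y+h))/\bar w_n$, where $Q$ has generating function
$$\widehat Q(z,\zeta)=\E\big[B_n\big(\xi z+(1-\xi)\zeta\big)\,B_n\big((1-\xi)z+\xi\zeta\big)\big].$$
Differentiating the product with respect to $z_i$ or $\zeta_i$ gives two terms, with weights $\xi_i$ and $1-\xi_i$. In each of them one factor $B_n$ is replaced by~$\partial_iB_n$. Both derivatives of $\widehat Q$ therefore lie coefficientwise between $\lambda_i\widehat Q$ and~$\Lambda_i\widehat Q$. Multiplying by the survival probabilities gives \eqref{ybound} and~\eqref{hbound}.

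Summing \eqref{ybound} over~$h$ gives the claim for~$g_{n+1}$. Passing to $b_{n+1}$ multiplies the generating function by $\exp\sum_iV_i(z_i-1)$, which adds $V$ to both bounds.
\end{proof}

Since $b_0\in\cP(V,V)$ and $0\le R_i\le1$, the lemma shows that
\begin{equation}\label{crude}
b_n\in\cP(V,(n+1)V)\qquad\mbox{for all }n.
\end{equation}
We now treat three cases, which together give the theorem.
\medskip

\emph{The case $A<\infty$.} Here $w$ is positive, and $c=-\log w$ is convex with $c(0)=0$. Thus $c(t)/t$ increases to a limit $\sigma>0$. Iterating $c(2t)\le2c(t)+\log A$ gives $c(t)\le\sigma t\le c(t)+\log A$. So the function
$$v(t)=e^{\sigma t}w(t)$$
is log-concave with values in $[1,A]$, and hence nondecreasing. Its limit at infinity is~$A$, because $w(s)w(t)/w(s+t)=v(s)v(t)/v(s+t)\le v(s)$. Let $\theta_i=e^{-\sigma s_i}\in(0,1)$, so that $w(S(x))=v(S(x))\prod_i\theta_i^{x_i}$.

As $R_i\ge\theta_i$, Lemma~\ref{step} shows that $b_n$ satisfies the lower bound in~\eqref{class} with $\lambda_i=V_i(1+\theta_i+\dots+\theta_i^n)$. By~\eqref{pgf},
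$$\bar w_n\le A\,B_n(\theta)^2\le A\exp\Big(-2\sum_iV_i(1-\theta_i^{n+1})\Big)\longrightarrow Ae^{-U}.$$
This proves that $a_+(U)\le A$, an inequality which is void when $A=\infty$.

For the lower bound put $\delta(t)=\max_i v(t+s_i)/v(t)-1$. This function is bounded and nonincreasing. It satisfies $t\delta(t)\to0$, since $\log v$ is concave and convergent and so
$$\log v(t+s_i)-\log v(t)\le\frac{2s_i}{t}\big(\log v(t)-\log v(t/2)\big)=o(1/t).$$
Let $N$ be Poisson with mean $\theta_1V_1$, and let $\eta=\E\,\delta(s_1N)$. The probability that $N$ is less than half its mean is exponentially small in~$U$, so $U\eta\to0$ as $U\to\infty$.

By \eqref{hbound} and~\eqref{crude}, the conditional law of $h_1$ given~$y$ stochastically dominates that of~$N$. Since $R_i\le\theta_i(1+\delta(s_1h_1))$, we get $\E[R_i\,|\,y]\le\theta_i(1+\eta)$. For large $U$ this bound is less than one, and induction with Lemma~\ref{step} gives $b_n\in\cP(V,\Lambda)$ for all~$n$, where
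$$\Lambda_i=\frac{V_i}{1-\theta_i(1+\eta)}.$$
Note that $\Lambda_i(1-\theta_i)=V_i+O(U\eta)$. Under the tilted law $b_n(x)\prod_i\theta_i^{x_i}/B_n(\theta)$, the coordinate $x_1$ again dominates~$N$. Together with~\eqref{pgf} this yields
$$\bar w_n\ge B_n(\theta)^2\;\E\,v(s_1N)\ge e^{-U-O(U\eta)}\;\E\,v(s_1N).$$
The bound does not depend on $n$ or on the map, and $\E\,v(s_1N)\to A$. This proves~\eqref{limit}, uniformly over all maps.
\medskip

\emph{The case $A=\infty$ and $r>0$.} As in~\cite{KM66}, we follow the mutation-free class. Let $m_n=\sum_xb_n(x)w(S(x))$. A gamete is free of mutations if it is an intact copy of a mutation-free haplotype, so
$$g_{n+1}(0)\ge r\,\frac{b_n(0)\,m_n}{\bar w_n}=r\,e^{-U/2}\,\frac{m_n}{\bar w_n}\,g_n(0).$$
Since $g_0(0)=1$ and $g_n(0)\le1$, it follows that $\prod_{k<n}(\bar w_k/m_k)\ge(re^{-U/2})^n$. Squaring and rearranging, we obtain
\begin{equation}\label{segregation}
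e^{Un}\,W_n\ge r^{2n}\prod_{k<n}\frac{m_k^2}{\bar w_k}.
\end{equation}
This inequality holds for every value of~$A$. If $X,X'$ are independent with law $\hat b_k(x)=b_k(x)w(S(x))/m_k$, then
\begin{equation}\label{ratio}
\frac{\bar w_k}{m_k^2}=\E\Big[\frac{w(S(X)+S(X'))}{w(S(X))\,w(S(X'))}\Big].
\end{equation}
The integrand is at most one, and is nonincreasing in $S(X)$ and in~$S(X')$. It remains to show that \eqref{ratio} tends to zero as $U\to\infty$, uniformly in~$k$.

For every fixed $x$ with $w(S(x)+s_1)>0$, the bounds \eqref{crude} and $\hat b_k(x+e_1)\le1$ give
\begin{equation}\label{escape}
\sup_k\hat b_k(x)\le\frac{(x_1+1)\,w(S(x))}{V_1\,w(S(x)+s_1)}\longrightarrow0.
\end{equation}
Suppose first that $w$ is positive. Given $\eps>0$, there is a $t$ with $w(2t)\le\eps w(t)^2$, because $A=\infty$. Then \eqref{ratio} is at most $\eps+2\hat b_k\{S<t\}$, and \eqref{escape} applies to the finite set $\{S<t\}$.

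If instead $w$ vanishes somewhere, the set $D=\{x\colon w(S(x)+s_1)>0\}$ is finite and contains~$0$. When $X$ and $X'$ both lie outside~$D$ we have $S(X')\ge s_1$, and the integrand vanishes. So \eqref{ratio} is at most $2\hat b_k(D)$, and \eqref{escape} applies again.
\medskip

\emph{The case of strong synergy.} Now $A=\infty$, and $\rho_i(k)=w(s_ik+s_i)/w(s_ik)$ decreases to zero as $k\to\infty$. Let $k_i=k_i(U)$ be the least integer $k\ge0$ with $4V_i\rho_i(k)\le k+1$. Then $k_i=o(U)$, so we may assume that $2k_i+4\le V_i$ for all~$i$.

Suppose that $b_n\in\cP(V,2V)$, as is true for $n=0$. Since $R_i\le\rho_i(h_i)$, the upper bound in~\eqref{hbound} gives
$$\P(h_i=k+1\,|\,y)\le\tfrac12\,\P(h_i=k\,|\,y)\qquad\mbox{for }k\ge k_i.$$
Hence $\E[h_i\,|\,y]\le k_i+2$. Summing the lower bound in~\eqref{hbound} over~$h$, we obtain
$$V_i\,\E[R_i\,|\,y]\le\E[h_i\,|\,y]\le k_i+2.$$
By Lemma~\ref{step}, the law $g_{n+1}$ satisfies the upper bound in~\eqref{class} with $\Lambda_i=2k_i+4$, and $b_{n+1}\in\cP(V,2V)$. These statements therefore hold for all~$n$.

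Let $\kappa=\max_ik_i$. From~\eqref{pgf} we get $g_n(0)\ge e^{-2d(\kappa+2)}$. Counting only the zygotes that inherit no mutation and acquire exactly $k$ new ones, all of class~$i$, we find that
\begin{equation}\label{fresh}
e^U\bar w_n\ge e^{-4d(\kappa+2)}\,\frac{(2V_i)^k}{k!}\,w(s_ik)\qquad\mbox{for all $n$, $i$ and $k$.}
\end{equation}
If $w$ vanishes somewhere, then $\kappa$ stays bounded as $U\to\infty$, and the right hand side diverges for $i=k=1$.

Otherwise $\kappa\to\infty$. We take $k=\kappa$ and an index $i$ with $k_i=\kappa$. By minimality of $k_i$ and by log-concavity, for $\kappa\ge2$,
$$\frac{2V_i}{\kappa}>\frac1{2\rho_i(\kappa-1)}\qquad\mbox{and}\qquad\rho_i(\kappa-1)^{\kappa/2}\le\frac{w(s_i\kappa)}{w(s_i\kappa/2)}.$$
Inserting these bounds and $\kappa!\le\kappa^\kappa$ into~\eqref{fresh} gives
$$e^U\bar w_n\ge e^{-4d(\kappa+2)}\,2^{-\kappa}\,\frac{w(s_i\kappa/2)^2}{w(s_i\kappa)},$$
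which diverges by~\eqref{strong}. The bounds involve neither $n$ nor the map, so the proof is complete.

\section{Proof of Theorem~\ref{second}}

Write $\Gamma=M(U/2)^2/M(U)$. Summing the lower bound in~\eqref{crude} shows that the total number of mutations under $b_k$ has a nondecreasing density with respect to the Poisson law of mean~$U/2$. This remains true when both laws are weighted by~$w$. The expectation in~\eqref{ratio} is therefore at most its value in the Poisson case, which is~$1/\Gamma$. Now \eqref{segregation} gives $a_-(U)\ge r^2\Gamma$ for every map.
\medskip

Under free recombination only the total number of mutations matters, so we may take $d=1$. Let $q_n=b_n*b_n$ be the law of this number in zygotes. Its law in adults is $wq_n/\bar w_n$, and we denote the corresponding generating function by~$G_n$. Since $g_{n+1}(0)=G_n(\frac12)$,
\begin{equation}\label{clean}
e^U\,\bar w_{n+1}\,G_{n+1}(0)=G_n(\tfrac12)^2.
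\end{equation}

Call a law $f$ on $\N_0$ \emph{ultra log-concave} if the sequence $\phi_k=k!f(k)$ is log-concave and has no internal zeros. Poisson laws and $\delta_0$ have this property, and each step of the life cycle preserves it.
\begin{itemize}
\item Mutation and random union are convolutions. These preserve the property by Walkup's theorem~\cite{W76}, which states that the binomial convolution of two such sequences is again log-concave.
\item Selection multiplies $(\phi_k)$ by a log-concave sequence.
\item Meiosis replaces $\phi_k$ by $2^{-k}\sum_j\phi_{k+j}2^{-j}/j!$. Up to the geometric factor, this is an ordinary convolution of two log-concave sequences on~$\mathbb Z$.
\end{itemize}
Hence $\phi_k=k!q_n(k)$ is positive and log-concave, and in particular $\phi_j\phi_{k-j}\ge\phi_0\phi_k$. With
$$\tilde w(k)=2^{-k}\sum_{j=0}^k\binom kj\,w(j)\,w(k-j)$$
we obtain
\begin{equation}\label{square}
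\begin{aligned}
G_n(\tfrac12)^2&=\frac1{\bar w_n^2}\sum_{k\ge0}\frac{2^{-k}}{k!}\sum_{j=0}^k\binom kj\phi_j\phi_{k-j}\,w(j)\,w(k-j)\\
&\ge G_n(0)\,\frac{\sum_kq_n(k)\,\tilde w(k)}{\sum_kq_n(k)\,w(k)}.
\end{aligned}
\end{equation}

To bound the last ratio, note that log-concavity of~$w$ gives
$$w(i')\,w(j')\,w(i+j)\ge w(i)\,w(j)\,w(i'+j')\qquad\mbox{for $i\le i'$ and $j\le j'$.}$$
Apply this to the numbers of heads and tails after $k$ and after $l\ge k$ tosses of a fair coin. Taking expectations yields $\tilde w(l)w(k)\ge\tilde w(k)w(l)$. By~\eqref{crude} we also have $(k+1)q_n(k+1)\ge Uq_n(k)$, so $q_n$ has a nondecreasing density with respect to the Poisson law $\pi$ of mean~$U$. Therefore
$$\sum_{k<l}\big(q_n(l)\pi(k)-q_n(k)\pi(l)\big)\big(\tilde w(l)w(k)-\tilde w(k)w(l)\big)\ge0.$$
Expanding the product shows that the ratio in~\eqref{square} is at least $\sum_k\pi(k)\tilde w(k)/\sum_k\pi(k)w(k)=\Gamma$.

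Combining this with~\eqref{clean} gives $e^U\bar w_{n+1}G_{n+1}(0)\ge\Gamma G_n(0)$. As $e^U\bar w_0G_0(0)=1$ and $G_n(0)\le1$, we conclude that $e^{Un}W_n\ge\Gamma^{n-1}$, which proves~\eqref{explicit}.

\section{Discussion}

Theorem~\ref{main} is a statement about large $U$ for fixed~$w$. It does not say whether the mutation rates found in nature are large enough. Two mathematical questions also remain. We have not proved~\eqref{limit} when $r=0$, $A=\infty$ and the synergy is not strong. More importantly, for a given $U$ and a general map, Theorem~\ref{second} loses the factor~$r^2$. In line with the approximations in~\cite{C90}, we \emph{conjecture} that $a_-(U)\ge1$ for every map and every~$U$.

For equal effects, Theorem~\ref{second} confirms this under free recombination and under complete linkage. We add two further pieces of evidence, and then an example that limits how far such a statement can go.
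\medskip

First, the conjecture holds for \emph{truncation selection}, where $w$ is the indicator of $[0,m]$, with any map and any effects. Let $\Delta_n\in[0,m]$ be the mean of $m-S(x+x')$ under~$p_n$. Meiosis and random union preserve this mean. Counting only zygotes without new mutations, we get $\bar w_0\Delta_0\ge e^{-U}m$ and $\bar w_{n+1}\Delta_{n+1}\ge e^{-U}\Delta_n$. Hence $W_n\ge e^{-Un}$.
\medskip

Second, its analogue holds for \emph{finitely many unlinked loci} with individual mutation rates, selection coefficients and dominance. In this model a genotype $x\in\{0,1,2\}^L$ counts the mutant alleles at $L$ independently assorting loci. In each gamete, a wild-type allele at locus~$i$ mutates with probability $\mu_i<1$. Gametes unite at random, and the fitness of~$x$ is
$$e^{-\beta(x_1+\dots+x_L)^2}\prod_{i=1}^L\varphi_i(x_i),$$
where $\beta\ge0$, $\varphi_i(0)=1$, $0<\varphi_i(1)\le1$ and $0\le\varphi_i(2)\le\varphi_i(1)^2$. An asexual equilibrium containing the mutation-free genotype has mean fitness $\prod_i(1-\mu_i)^2$.

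\begin{theorem}
In this model, started from the mutation-free state, the product of the first $n$ mean fitnesses is at least $\prod_i(1-\mu_i)^{2n}$.
\end{theorem}

\begin{proof}
We propagate negative dependence between loci, as Eshel and Feldman~\cite{EF70} did for two loci. A polynomial is \emph{stable} if it does not vanish when all its variables lie in the open upper half plane. We use the following facts.
\begin{itemize}
\item For nonzero polynomials with nonnegative coefficients, stability is preserved by products, polarisation, homogenisation, and setting a variable to one. A law on $\{0,1\}^m$ with a stable generating polynomial is negatively associated. See~\cite{BBL09}.
\item A linear operator $T$ acting on one variable~$z$, in degree at most~$m$, maps stable polynomials to stable polynomials or to zero if its symbol $T[(z+\zeta)^m]$ is stable~\cite{BB09}.
\end{itemize}

We claim that the generating polynomial $F_n$ of the adult genotypes is stable. Mutation at locus~$i$ has symbol $z+(1-\mu_i)\zeta+\mu_iz\zeta$. This is stable, because its quotient by $z\zeta$ has negative imaginary part. Random union squares the polynomial. Weighting by $\varphi_i$ has symbol $\zeta^2+2\varphi_i(1)z\zeta+\varphi_i(2)z^2$. The Gaussian weight acts on the extra variable in the homogenisation of degree~$2L$, and has symbol $\sum_k\binom{2L}ke^{-\beta k^2}\zeta^kz^{2L-k}$.

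The last two symbols are products of linear forms with nonnegative coefficients, and so are stable. For the first this follows from $\varphi_i(2)\le\varphi_i(1)^2$. For the second it follows from Laguerre's theorem that multiplying the $k$th coefficient of a real-rooted polynomial by $e^{-\beta k^2}$ keeps its roots real~\cite[Chapter~VIII]{L80}.

Finally, let $\widetilde F_n(z,z')$ be the polarisation of~$F_n$, in which $z_i$ is replaced by $(z_i+z_i')/2$ and $z_i^2$ by~$z_iz_i'$. The gametes have generating polynomial $\widetilde F_n(z,1)$, so the claim follows by induction.

A gamete is mutation-free with probability $\gamma_n=\widetilde F_n(0,1)=\widetilde F_n(1,0)$, and negative association gives $\gamma_n^2\ge F_n(0)$. Thus
$$\bar w_{n+1}F_{n+1}(0)=\gamma_n^2\prod_i(1-\mu_i)^2\ge F_n(0)\prod_i(1-\mu_i)^2.$$
The result follows by iteration, since $\bar w_0F_0(0)=\prod_i(1-\mu_i)^2$.
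\end{proof}

One might hope that it is enough for every mutation to be at least as harmful in a more heavily mutated background. This is false, even under free recombination. Return to the model of Section~1, with two classes and $u_1=u_2=\frac12$. Fix $\theta\in(0,1)$. Give an individual with $k_1$ and $k_2$ mutations in the two classes fitness $\theta^{k_1+k_2}$ if $k_1k_2=0$, and fitness zero otherwise. We show that
$$\lim_{U\to\infty}a_\pm(U)=\tfrac12 .$$

By symmetry, the adults have a generating function of the form $f_n(z_1)+f_n(z_2)-f_n(0)$, where $f_n$ collects the individuals without mutations of the other class. Put $\nu=U\theta/2$, $\tau(z)=(1+\theta z)/2$ and $\eps_n(z)=(f_n(\frac12)-f_n(0))/f_n(\tau(z))$. The dynamics then reads
\begin{equation}\label{example}
\bar w_{n+1}\,f_{n+1}(z)=f_n(\tau(z))^2\,(1+\eps_n(z))^2\,e^{\nu z-U}.
\end{equation}
For $\psi_n=f_n'/f_n$ this gives $\psi_0=\nu$ and
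$$\psi_{n+1}(z)=\nu+\frac{\theta\,\psi_n(\tau(z))}{1+\eps_n(z)}.$$
In particular $\psi_n\ge\nu$ on $[0,1]$, and so $0\le\eps_n\le e^{-\nu\theta/4}$ on $[\frac12,1]$. As $\tau$ maps this interval into itself, $\psi_n=\nu/(1-\theta)+o(1)$ uniformly on it, when first $n\to\infty$ and then $U\to\infty$. Also $f_n(1)=\frac12+o(1)$, because $2f_n(1)-f_n(0)=1$ and $f_n(0)\le e^{-\nu}$. Hence $f_n(\tau(1))=\frac12e^{-\nu/2+o(1)}$, and \eqref{example} at $z=1$ yields $e^U\bar w_{n+1}=\frac12+o(1)$.

In this example the population splits into two equally large groups whose hybrids are inviable. A proof of the conjecture must therefore use more than the sign of the interactions between mutations.

\begin{thebibliography}{99}

\bibitem{B95} N.~H.~Barton, A general model for the evolution of recombination. \emph{Genet. Res.} 65 (1995), 123--144.

\bibitem{BB09} J.~Borcea and P.~Br\"and\'en, The Lee--Yang and P\'olya--Schur programs. I. Linear operators preserving stability. \emph{Invent. Math.} 177 (2009), 541--569.

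\bibitem{BBL09} J.~Borcea, P.~Br\"and\'en and T.~M.~Liggett, Negative dependence and the geometry of polynomials. \emph{J. Amer. Math. Soc.} 22 (2009), 521--567.

\bibitem{CPS23} V.~Calvez, D.~Poyato and F.~Santambrogio, Uniform contractivity of the Fisher infinitesimal model with strongly convex selection. Preprint (2023).

\bibitem{C90} B.~Charlesworth, Mutation-selection balance and the evolutionary advantage of sex and recombination. \emph{Genet. Res.} 55 (1990), 199--221.

\bibitem{CE09} A.~Clayton and S.~N.~Evans, Mutation-selection balance with recombination: convergence to equilibrium for polynomial selection costs. arXiv:0709.1750.

\bibitem{EF70} I.~Eshel and M.~W.~Feldman, On the evolutionary effect of recombination. \emph{Theor. Popul. Biol.} 1 (1970), 88--100.

\bibitem{ESW13} S.~N.~Evans, D.~Steinsaltz and K.~W.~Wachter, A mutation-selection model with recombination for general genotypes. \emph{Mem. Amer. Math. Soc.} 222 (2013).

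\bibitem{FCB80} M.~W.~Feldman, F.~B.~Christiansen and L.~D.~Brooks, Evolution of recombination in a constant environment. \emph{Proc. Natl. Acad. Sci. USA} 77 (1980), 4838--4841.

\bibitem{GK97} H.-O.~Georgii and T.~K\"uneth, Stochastic comparison of point random fields. \emph{J. Appl. Probab.} 34 (1997), 868--881.

\bibitem{KM66} M.~Kimura and T.~Maruyama, The mutational load with epistatic gene interactions in fitness. \emph{Genetics} 54 (1966), 1337--1351.

\bibitem{K82} A.~S.~Kondrashov, Selection against harmful mutations in large sexual and asexual populations. \emph{Genet. Res.} 40 (1982), 325--332.

\bibitem{K88} A.~S.~Kondrashov, Deleterious mutations and the evolution of sexual reproduction. \emph{Nature} 336 (1988), 435--440.

\bibitem{L80} B.~Ja.~Levin, \emph{Distribution of zeros of entire functions}, revised edition. American Mathematical Society, Providence (1980).

\bibitem{LM15} A.~Lewis-Pye and A.~Montalb\'an, A mathematical analysis of the evolutionary benefits of sexual reproduction. arXiv:1509.01194.

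\bibitem{W76} D.~W.~Walkup, P\'olya sequences, binomial convolution and the union of random sets. \emph{J. Appl. Probab.} 13 (1976), 76--85.

\end{thebibliography}

\end{document}
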